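# Optimal Frequency-Selective Controlled Two-Qubit Gates via Soliton Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract:** A controlled gate between frequency-addressed qubits must tolerate detunings up to $\delta$ while sparing ions detuned by more than $\Delta_s$. We determine how much excited-state decay this selectivity costs. For decay rate $\Gamma$ and crosstalk $\varepsilon$, the least possible error of an arbitrary controlled gate under strong blockade is asymptotically $\Gamma\Delta_s\ln(1/\varepsilon)/[\pi(\Delta_s^2-\delta^2)]$. The lower bound covers pulses of any shape, power and duration, and closed-form soliton pulses attain it. For the CNOT gate, the two bounds agree at every $\Gamma$ up to a constant factor in $\varepsilon$. For Eu³⁺:Y₂SiO₅ parameters, one explicit sequence has a proven fidelity above 99.68% for all input states, independent detunings within ±170 kHz and all dipole shifts above 50 MHz. Its off-resonant excitation is below 0.02%.

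## 1. INTRODUCTION

Scalable quantum computing needs entangling gates that act accurately on the chosen qubits and leave the others alone. In rare-earth-ion (REI) crystals, qubits are chosen by optical frequency and entangled through the dipole blockade [1,2]. An ensemble qubit occupies a narrow spectral peak inside an emptied window. The pulses must treat the whole peak alike without disturbing the ions outside the window.

Several designs address these requirements. Roos and Mølmer combined selective inversion with compensation pulses that make detuning phases global [3]. Kinos et al. simulated errors of $5\times10^{-4}$ to $3\times10^{-3}$ for resonant single ions, where inhomogeneous broadening is absent [4]. For ensembles, Lin et al. recently optimized a parallel resonant scheme [5]. They reported fidelities above 99% within ±170 kHz and off-resonant excitation below 0.2% beyond 8.9 MHz. Detuning errors have also been studied for Rydberg gates [6,7], where first-order robustness has recently been obtained by an echo [8]; see also Ref. [9].

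These works construct particular pulses and leave open how well a selective gate can perform. The familiar decay limit of order $\Gamma/V$ [10] does not settle this question, because it vanishes as the interaction $V$ grows.

Here we show that selectivity imposes its own limit, and we construct gates that reach it. The lower bound rests on analyticity in the detuning, as do Bode's relations for electrical filters [11]. The construction uses the compensation idea of Ref. [3] and the reflectionless pulses of soliton theory [12,13]. Such pulses have been applied to single-spin gates [14], and Rourke and Morris showed that half of a soliton can serve as a selective pulse [15]. Our contributions are the lower bound, a two-qubit sequence that matches it, and error bounds that hold uniformly over the ensemble.

Section 2 sets up the model and the pulses. Section 3 proves the bounds and evaluates an explicit gate. Section 4 concludes. All numerical values for our gates follow from the displayed formulas, without simulation.

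## 2. THEORETICAL MODEL

Each ion has qubit states $|0\rangle,|1\rangle$ and an excited state $|e\rangle$, with projector $n=|e\rangle\langle e|$. The Hamiltonian of the control and target ions is

$$H(t)=\Delta_c n_c+\Delta_t n_t+Vn_cn_t+H_d(t). \tag{1}$$

The drive $H_d$ has finite duration and is independent of $\Delta_c,\Delta_t,V$. Our lower bounds allow any integrable Hermitian $H_d$. Our construction uses only the optical couplings of Ref. [5], namely $|q(t)\rangle\langle e|+\mathrm{H.c.}$ on each ion, with $|q\rangle=\Omega_0|0\rangle+\Omega_1|1\rangle$.

Let $|b\rangle,|d\rangle$ be any orthonormal basis of the target qubit. The desired gate is

$$G=I+(e^{i\gamma}-1)|1b\rangle\langle 1b|,\qquad 0<\gamma\le\pi. \tag{2}$$

Every entangling controlled gate has this form, up to a phase gate on the control. The CNOT, CH and CZ gates have $\gamma=\pi$, while CS and CT have $\gamma=\pi/2$ and $\pi/4$.

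Let $M(\Delta_c,\Delta_t,V)$ be the computational block of the propagator. With decay at rate $\Gamma>0$, the evolution without emission follows by replacing each $\Delta$ with $\zeta=\Delta-i\Gamma/2$. The matrix $M$ is analytic in the detunings, and $\|M\|\le1$ when their imaginary parts are nonpositive.

Write $\operatorname{dist}(M,G)=\min_\varphi\|M-e^{i\varphi}G\|$, in operator norm. For $0<\delta<\Delta_s$, define the gate error and the coherent crosstalk by

$$\mathcal E=\sup_{|\Delta_{c,t}|\le\delta,\ |V|\ge V_0}\operatorname{dist}\big(M(\zeta_c,\zeta_t,V),G\big),$$

$$\mathcal C=\sup_{|\Delta_{c,t}|\ge\Delta_s,\ V\in\mathbb R}\operatorname{dist}\big(M(\Delta_c,\Delta_t,V),I\big). \tag{3}$$

Thus an emission counts as a gate failure, and every input has fidelity at least $1-2\mathcal E$. The coherent off-resonant excitation is at most $2\mathcal C$. The crosstalk also includes unwanted AC Stark phases.

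We repeatedly use the two-constants theorem [16]. Suppose $u$ is subharmonic and bounded above in a half-plane, with boundary values at most $u_1$ on a union of intervals and at most $u_2$ elsewhere. Then $u(\zeta)\le wu_1+(1-w)u_2$. Here the harmonic measure $w$ is the angle that the intervals subtend at $\zeta$, divided by $\pi$. The theorem applies to $u=\ln\|f\|$ for any bounded analytic matrix $f$.

We write $\omega(\zeta)$ for the harmonic measure of the stop band $|\Delta|\ge\Delta_s$. Over the qubit band it is largest at the edges, where it equals

$$\omega_0=\frac1\pi\left[\arctan\frac{\Gamma}{2(\Delta_s-\delta)}+\arctan\frac{\Gamma}{2(\Delta_s+\delta)}\right]. \tag{4}$$

### A. Soliton Ansatz of Pulses

Choose finitely many distinct poles $z_j$ with $\eta_j=\operatorname{Im}z_j>0$. To each pole assign a constant $c_j\ne0$ and a state $|k_j\rangle$ from a fixed orthonormal qubit basis. Let $Z=\operatorname{diag}(z_j)$, and let $\Pi(t)$ have rows $\Pi_j=\langle k_j|+c_je^{iz_jt}\langle e|$. Define

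$$S_{jl}=\frac{i\,\Pi_j\Pi_l^\dagger}{z_j-\bar z_l},\qquad J=\Pi^\dagger S^{-1}\Pi,\qquad |q\rangle=i(1-n)J|e\rangle, \tag{5}$$

$$W(t,\Delta)=I+i\,\Pi^\dagger S^{-1}(\Delta-Z)^{-1}\Pi. \tag{6}$$

This is the standard Darboux construction [17]. We include a proof to fix conventions and obtain the estimates we need.

**Lemma 1.** The matrix $We^{-i\Delta nt}$ solves the single-ion Schrödinger equation. For every real $\Delta$, the complete pulse maps each qubit basis state $|k\rangle$ to $A_k(\Delta)|k\rangle$, where

$$A_k(\Delta)=\prod_{j:\,k_j=k}\frac{\Delta-\bar z_j}{\Delta-z_j}. \tag{7}$$

Moreover, $\|q\|\le\sum_j\eta_j$. If all $|c_j|=1$, the area $\int\|q\|dt$ of either tail beyond $|t|=T$ is at most

$$2\Big(\sum_l\eta_l\Big)^{1/2}\sum_j\frac{e^{-\eta_jT}}{\sqrt{\eta_j}\,d_j},\qquad d_j=\prod_{l\ne j}\left|\frac{z_j-z_l}{z_j-\bar z_l}\right|. \tag{8}$$

*Proof.* The matrix $S=\int_0^\infty e^{iZs}\Pi\Pi^\dagger e^{-iZ^\dagger s}ds$ is positive definite, and

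$$ZS-SZ^\dagger=i\Pi\Pi^\dagger,\qquad \dot\Pi=iZ\Pi n,\qquad \dot S=-\Pi n\Pi^\dagger.$$

Put $Y=\Pi^\dagger S^{-1}$ and $H_q=-i[n,J]=|q\rangle\langle e|+\mathrm{H.c.}$ These identities give $\dot Y=-i(nYZ+H_qY)$. Substitution in Eq. (6) yields $i\dot W=\Delta[n,W]+H_qW$, as required.

The first identity also reads $Z-i\Pi Y=SZ^\dagger S^{-1}$. Hence $\operatorname{tr}J=2\sum\eta_j$ and $\det W=\prod_j(\Delta-\bar z_j)/(\Delta-z_j)$.

Rescaling the rows of $\Pi$ leaves $W$ and $J$ unchanged. As $t\to-\infty$, the rescaled rows tend to $\langle e|$, so $W$ becomes diagonal and equals the identity on the qubit. As $t\to+\infty$, the rows tend to $\langle k_j|$. The determinant formula, applied to each block, shows that $W$ then has diagonal entries $A_k$ and $1$. This proves Eq. (7).

Since $J\ge0$, we have $\|q\|^2\le J_{ee}\operatorname{tr}J_{gg}$, where $g$ denotes the qubit block. The two factors sum to $2\sum\eta_j$, which proves the amplitude bound.

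For the tails, note that the Gram matrix of the functions $e^{iz_js}$ on $s>0$ is a Cauchy matrix. Its inverse has diagonal entries $2\eta_j/d_j^2$. For $t>0$, bound $S$ below by the contribution of the qubit columns of $\Pi$. The triangle inequality gives

$$\sqrt{J_{ee}}\le\sum_j\sqrt{2\eta_j}\,e^{-\eta_j|t|}/d_j.$$

For $t<0$, the excited column gives the same bound on $\sqrt{\operatorname{tr}J_{gg}}$. Integration yields Eq. (8). ∎

Each factor in Eq. (7) has squared modulus $1-2\Gamma\eta_j/|\zeta-z_j|^2$ at $\zeta=\Delta-i\Gamma/2$. Any product $A$ of such factors therefore obeys

$$|A(\zeta)|^2\ge1-\Gamma\tau(\Delta),\qquad \tau(\Delta)=\sum_j\frac{2\eta_j}{|\Delta-z_j|^2}. \tag{9}$$

### B. Control and Target Waveforms

For the control, take an odd integer $N$ and $\xi>0$. Assign all poles to the same qubit state, and set

$$z_j=\frac{\Delta_s}{\cos(\theta_j+i\xi/N)},\qquad \theta_j=\frac{(2j-1)\pi}{2N},\qquad c_j=-i(-1)^j, \tag{10}$$

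for $j=1,\dots,N$. Denote the product in Eq. (7) by $A_c$. The half $t<0$ of this pulse excites the ion with the inverse-Chebyshev probability

$$\rho(\Delta)=\frac{T_N(\Delta_s/\Delta)^2}{\sinh^2\xi+T_N(\Delta_s/\Delta)^2}, \tag{11}$$

where $T_N$ is the Chebyshev polynomial.

To prove this, put $p=\Delta^N$, $r=\Delta^NT_N(\Delta_s/\Delta)/\sinh\xi$ and $D=\prod_j(\Delta-z_j)$. The polynomial $r$ has degree $N-1$, and $r(z_j)=i(-1)^jp(z_j)$. Thus $p^2+r^2=|D|^2$ on the real axis, where

$$\widetilde W=\frac1D\begin{pmatrix}p&-r\\ r&p\end{pmatrix}=I+i\sum_j\frac{y_j\Pi_j(0)}{\Delta-z_j}$$

is unitary. The partial fractions define nonzero columns $y_j$. The residue of $\widetilde W(\Delta)\widetilde W(\bar\Delta)^\dagger=I$ at $\bar z_l$ gives $\sum_jy_jS_{jl}(0)=\Pi_l(0)^\dagger$. Hence $\widetilde W=W(0,\Delta)$, and Eq. (11) follows.

For the target, take an even integer $m$, a frequency $\beta>0$ and $\chi=\gamma/4$. Factor

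$$R(\Delta)=\frac{\Delta^m+\beta^me^{i\chi}}{\Delta^m+\beta^me^{-i\chi}}=\frac{A_+(\Delta)}{A_-(\Delta)}. \tag{12}$$

Here $A_\pm$ have the form of Eq. (7). The poles of $A_+$ are the upper-half-plane roots of the denominator, and those of $A_-$ are the upper-half-plane roots of the numerator. Lemma 1 supplies pulses that act in the basis $|b\rangle,|d\rangle$ as

$$U_\pm=\operatorname{diag}(A_\pm,A_\mp).$$

Their product $U_+U_-$ is the scalar $B=A_+A_-$ at every detuning.

### C. Gate Sequence and Compensation Pulses

An *excursion* of the control state $|j\rangle$ consists of the part $-T<t<0$ of the control pulse, a pause, and the part $0<t<T$. Each target pulse is cut to $|t|\le L/2$. The full sequence has three steps:

1. An excursion of $|0\rangle$, with $U_+U_-$ applied during the pause.
2. The pulses $U_+U_+$, with the control undriven.
3. An excursion of $|1\rangle$, with $U_-U_-$ applied during the pause. The returning control field is multiplied by $e^{i\gamma/2}$.

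The phase jump multiplies the returning amplitude by $e^{i\gamma/2}$. Changing it supplies any further phase gate on the control.

Two limiting operations describe the result. If the control is in its ground manifold during both pauses, the operation is

$$M_{\rm out}=A_c(\zeta_c)B(\zeta_t)^3I. \tag{13}$$

If the addressed control state is fully excited during its pause, that branch of the target sees the detuning $\zeta_t+V$. In the basis $|0b\rangle,|0d\rangle,|1b\rangle,|1d\rangle$, the operation is then

$$M_{\rm in}=\Theta\operatorname{diag}\big(1,\,1,\,e^{i\gamma/2}Q,\,e^{i\gamma/2}/Q\big), \tag{14}$$

where

$$\Theta=A_c(\zeta_c)e^{-2i\zeta_cL}B(\zeta_t+V)B(\zeta_t)^2,\qquad Q=\frac{R(\zeta_t)}{R(\zeta_t+V)}.$$

Equation (12) gives

$$Q=e^{i\gamma/2}\,g\!\left(\frac{\zeta_t^m}{\beta^m}\right)g\!\left(\frac{\beta^m}{(\zeta_t+V)^m}\right),\qquad g(v)=\frac{1+ve^{-i\chi}}{1+ve^{i\chi}}. \tag{15}$$

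For $|v|<1$, we have $|g(v)-1|\le\sqrt2|v|/(1-|v|)$. Thus $M_{\rm in}$ is proportional to $G$, up to terms of order $m$ in the detuning and in $1/V$.

We also use a *short sequence*. It omits step 2 and applies only $U_+$ in the first pause and $U_-$ in the second. For this sequence $M_{\rm out}=A_cB\,I$, and

$$M_{\rm in}=A_c(\zeta_c)e^{-i\zeta_cL}A_+(\zeta_t+V)A_-(\zeta_t)\operatorname{diag}\big(1,\,Q,\,e^{i\gamma/2}Q,\,e^{i\gamma/2}\big). \tag{16}$$

It realizes $G$ together with the fixed target rotation $\operatorname{diag}(1,e^{i\gamma/2})$, which can be absorbed into the frame of later pulses.

**Lemma 2.** Let $\Lambda_c\le1$ and $\Lambda_t$ be the total areas cut from the control and target pulses. Put $f(u)=2u+4(\sqrt u+\Lambda_c)^2$. For either sequence there is a matrix $M_1$, analytic and of norm at most one for $\operatorname{Im}\zeta_{c,t}\le0$, such that

$$\|M-M_1\|\le\cosh\Lambda_t-1 \tag{17}$$

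throughout that region. For all real detunings and all $V$,

$$\|M_1-M_{\rm out}\|\le f(\rho(\Delta_c)),\qquad \|M_1-M_{\rm in}\|\le f(1-\rho(\Delta_c)). \tag{18}$$

*Proof.* First take real detunings. In the interaction picture, a truncated pulse is the complete pulse multiplied on each side by an inverse tail propagator. Expand these propagators in Dyson series. For a tail of area $\lambda$, the term of order $k$ has norm at most $\lambda^k/k!$ and flips the ion's excitation $k$ times.

The complete target pulses and all control operations conserve $n_t$. Only even total orders in the target tails therefore contribute to $M$. Let $M_1$ be the zeroth-order term. The remainder is at most $\cosh\Lambda_t-1$. Since $M_1$ is built from control propagators and the functions $A_\pm$, it is an analytic contraction. The maximum principle extends Eq. (17) to complex detunings.

In $M_1$, fix the target state $|b\rangle$ or $|d\rangle$. A pause multiplies the ground and excited control amplitudes by phases $x$ and $\tilde x$. By the form of $W(0,\Delta)$, an untruncated excursion has return amplitude $A_c[(1-\rho)x+\rho\tilde x]$. Its part that changes $n_c$ has norm at most $a=2\sqrt{\rho(1-\rho)}\le1$.

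Now expand the control tails as well. The term with no change of $n_c$ is $(1-\rho)M_{\rm out}+\rho M_{\rm in}$. The other terms with an even number of changes have total norm at most

$$(1+a^2)\cosh\Lambda_c+2a\sinh\Lambda_c-1\le(a+2\Lambda_c)^2.$$

Together with $\|M_{\rm in}-M_{\rm out}\|\le2$, this proves Eq. (18). ∎

To include decay in Eq. (18), shift both detunings by the same complex amount and apply the two-constants theorem. A bound $f_0\le2$ on intervals of $\Delta_c$ with harmonic measure $w$ becomes

$$2(f_0/2)^w. \tag{19}$$

## 3. ANALYTICAL RESULTS

Fix $0<\varepsilon<1$. Let $\mathcal E_*$ be the infimum of $\mathcal E$ over all drives with $\mathcal C\le\varepsilon$, and put $\lambda_a(x)=a/[\pi(a^2-x^2)]$.

**Theorem.**

(a) If $V_0\ge16\max(\delta,\Gamma)$, the full soliton sequences give

$$\mathcal E_*\le1-\left(\frac{\varepsilon}{25}\right)^{\omega_0}+C_\gamma\frac{\Gamma}{V_0}\ln^2\frac{V_0}{\Gamma\varepsilon}, \tag{20}$$

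where $C_\gamma$ depends only on $\gamma$.

(b) For $\gamma=\pi$ and every $V_0$,

$$\mathcal E_*\ge1-\varepsilon^{\omega_0}. \tag{21}$$

(c) For every $\gamma$ and every $|x|<\delta$, uniformly in $V_0$,

$$\liminf_{\Gamma\to0}\frac{\mathcal E_*}{\Gamma}\ge\lambda_{\Delta_s}(x)\ln\frac1\varepsilon-\lambda_\delta(x)\ln\frac1{\sin(\gamma/2)}. \tag{22}$$

Take the limits $V_0\to\infty$, $\Gamma\to0$ and $\varepsilon\to0$, in this order, and finally let $x\to\delta$. Parts (a) and (c) then give, for every gate in Eq. (2),

$$\boxed{\ \mathcal E_*\sim\frac{\Gamma\Delta_s}{\pi(\Delta_s^2-\delta^2)}\ln\frac1\varepsilon\ } \tag{23}$$

The leading cost is independent of the gate angle. Robustness over the qubit band multiplies it only by $(1-\delta^2/\Delta_s^2)^{-1}$.

### A. Attainable gate error

We prove part (a). Implied constants depend only on $\gamma$.

For the target, choose $\beta=V_0/4$ and $c_j=1$. Let $m$ be the least even integer with $m\ge\log_2(V_0/\Gamma)$. In the qubit band, $|\zeta_t|/\beta$ and $\beta/|\zeta_t+V|$ are both below $1/2$. Equation (15) gives $Q=e^{i\gamma/2}+O(\Gamma/V_0)$.

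Both $\Delta_t$ and $\Delta_t+V$ are at distance at least $\beta/2$ from the poles. By Eq. (9), the factors $B$ in $\Theta$ have modulus $1-O(m\Gamma/\beta)$.

The poles satisfy $\eta_j\ge\beta\sin[(\pi-\chi)/m]\ge\beta/m$. They are among the $2m$ roots of $(z^m+\beta^me^{i\chi})(z^m+\beta^me^{-i\chi})$. The derivative of this polynomial has modulus $2m\beta^{2m-1}\sin\chi$ at each root. Since all distances between roots are at most $2\beta$, we obtain $d_j\ge4^{1-m}m\sin\chi$.

By Eq. (8), each of the twelve target tails has area at most $m4^me^{-\beta L/(2m)}/(2\sin\chi)$. We can therefore arrange $\cosh\Lambda_t-1\le\min(\varepsilon/100,\Gamma/V_0)$ with

$$L=O\!\left(\frac1{V_0}\ln^2\frac{V_0}{\Gamma\varepsilon}\right). \tag{24}$$

For the control, set $e^{-2\xi}=\varepsilon/25$. In the stop band, $\rho\le\cosh^{-2}\xi\le4\varepsilon/25$. Lemma 2 then bounds $\mathcal C$ by $0.97\varepsilon$ plus a term that vanishes as $T\to\infty$. Thus $\mathcal C\le\varepsilon$ for every $N$ once $T$ is large enough.

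As $N\to\infty$, $\rho\to1$ uniformly on compact subintervals of $(-\Delta_s,\Delta_s)$. By Eqs. (18) and (19), $\|M_1-M_{\rm in}\|$ can be made arbitrarily small throughout the qubit band, with decay included.

It remains to evaluate $|A_c|$. Put $v=\Delta_s/\zeta$ and $v_j=\cos(\theta_j+i\xi/N)$. Then

$$\ln|A_c(\zeta)|=\frac12\sum_j\ln\left(1-\frac{4\operatorname{Im}v\,|\operatorname{Im}v_j|}{|v-v_j|^2}\right)\longrightarrow-\frac{2\xi}{\pi}\int_{-1}^1\frac{\operatorname{Im}v\,du}{|v-u|^2}=-2\xi\,\omega(\zeta). \tag{25}$$

The limit is that of a Riemann sum, since $|\operatorname{Im}v_j|=\sin\theta_j\sinh(\xi/N)$, and it is uniform on the qubit band. The last equality holds because $\Delta\mapsto\Delta_s/\Delta$ maps the stop band to $[-1,1]$ and preserves harmonic measure.

Hence $|A_c(\zeta_c)|\ge(\varepsilon/25)^{\omega_0}-o(1)$. Inserting these estimates and $|e^{-2i\zeta_cL}|\ge1-\Gamma L$ into Eq. (14) proves Eq. (20). ∎

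### B. Limit for the CNOT, CH and CZ gates

Consider any drive with $\mathcal C\le\varepsilon$. Fix an allowed $V$ and give both ions the same complex detuning $\zeta$. Define $m_d=\langle1d|M|1d\rangle$ and $m_b=\langle1b|M|1b\rangle$.

The function $h=(m_d-m_b)/2$ is analytic and bounded by one in the lower half-plane. On the stop band, $|h|\le\varepsilon$. The two-constants theorem gives $|h(\delta-i\Gamma/2)|\le\varepsilon^{\omega_0}$. For $\gamma=\pi$, the definition of $\mathcal E$ requires $|h|\ge1-\mathcal E$ at the same point. This proves part (b). ∎

The argument also applies to the population test of Ref. [5]. Suppose a CNOT pulse transfers $|11\rangle$ to $|10\rangle$ with probability at most $P$ throughout the stop band. Taking $h=\langle10|M|11\rangle$ shows that, at the edge of the qubit band, this transfer succeeds without emission with probability at most $P^{\omega_0}$. Under strong blockade, part (a) approaches $(P/50)^{2\omega_0}$. For this weaker test, the exponent is thus determined only within a factor of two.

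### C. Limit for other gates

For part (c), put $s=\sin(\gamma/2)$, $c=\cot(\gamma/2)$ and $\ell=\ln(1/\varepsilon)$. Define

$$h_\pm=\frac{m_d\pm e^{-i\gamma}m_b}{2},\qquad \Phi=\frac{m_d-m_b}{1-e^{i\gamma}}=h_++ic\,h_-.$$

We have $|\Phi|\le1/s$ in the lower half-plane and $|\Phi|\le\varepsilon/s$ on the stop band. Thus the subharmonic function $u=\ln|\Phi|+\ell\omega$ is at most $\ln(1/s)$.

Suppose that $\mathcal E\le\alpha\Gamma$ along a sequence of drives with $\Gamma\to0$, for some $\alpha>0$. On the segment $[-\delta,\delta]-i\Gamma/2$, we have $|h_-|\le\alpha\Gamma$. Since $|h_+|\le1$, it follows that $u\le c\alpha\Gamma+\ell\omega_0$ there.

Fix $K>1$ and consider $\zeta_K=x-iK\Gamma/2$ in the half-plane below this segment. The rest of that half-plane's boundary has harmonic measure $w=(K-1)\Gamma\lambda_\delta(x)+o(\Gamma)$. Also, $\omega(\zeta_K)=K\Gamma\lambda_{\Delta_s}(x)+o(\Gamma)$. The two-constants theorem gives

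$$\ln|\Phi(\zeta_K)|\le c\alpha\Gamma+\ell\omega_0+w\ln(1/s)-\ell\omega(\zeta_K),$$

$$|h_-(\zeta_K)|\le(\alpha\Gamma)^{1-w}=\alpha\Gamma+o(\Gamma).$$

Let $\varphi$ be the optimal global phase at $x-i\Gamma/2$. The nonnegative harmonic function $1-\operatorname{Re}(e^{-i\varphi}h_+)$ is at most $\alpha\Gamma$ there. By Harnack's inequality in the lower half-plane, it is at most $K\alpha\Gamma$ at $\zeta_K$. Therefore

$$1-K\alpha\Gamma\le|h_+(\zeta_K)|\le|\Phi(\zeta_K)|+c|h_-(\zeta_K)|.$$

Comparing terms of first order in $\Gamma$ yields

$$(K+2c)\alpha\ge K\ell\lambda_{\Delta_s}(x)-(K-1)\lambda_\delta(x)\ln(1/s)-\ell\lambda_{\Delta_s}(\delta).$$

Divide by $K$ and let $K\to\infty$. No remainder depends on the drive or on $V$, so Eq. (22) follows. ∎

### D. Performance in Eu³⁺:Y₂SiO₅

Part (a) places no cap on the Rabi frequency. We now impose the parameters of Ref. [5], quoting frequencies divided by $2\pi$: $\delta=170$ kHz, $\Delta_s=8.9$ MHz, $V_0=50$ MHz and $\|q\|\le3$ MHz.

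We take the relaxation rates $\Gamma_1=80$ Hz and $\Gamma_2=60$ Hz from the same work, but let the ions relax independently. Each has jump operators $\sqrt{\Gamma_1}(|0\rangle+|1\rangle)\langle e|$ and $\sqrt{\Gamma_2}(2n-1)$. For the five gates named below Eq. (2), we use the short sequence with

$$N=3,\quad \sinh(\xi/3)=6,\quad T=3\ \mu\mathrm s,\quad m=2,\quad \beta=3\ \mathrm{MHz},\quad L=0.9\ \mu\mathrm s.$$

*Waveforms.* Here $\sinh\xi=882$. The control poles are $(\pm1.276+0.727i)$ MHz and $1.483i$ MHz, so the control amplitude is below 2.94 MHz. With $d_1=d_3>0.5$ and $d_2>0.33$, Eq. (8) gives $\Lambda_c<7.5\times10^{-5}$.

For the target, put $\sigma=\sin(\gamma/8)$, $\eta=\beta\cos(\gamma/8)$ and $c_j=\sigma^{-1/2}$. The poles are $\pm\beta\sigma+i\eta$. Equation (5) gives the components of $U_+$ as

$$q_b=-\bar q_d=i\eta\sqrt\sigma\,e^{i\beta\sigma t}\,\frac{e^{\eta t}-ie^{i\gamma/8}e^{-\eta t}}{1+\sigma\cosh2\eta t}. \tag{26}$$

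The two components are exchanged for $U_-$. With $u=\sigma\cosh2\eta t$,

$$\|q\|^2=\frac{4\eta^2(u+\sigma^2)}{(1+u)^2}\le\min\left(\beta^2,\frac{4\eta^2}{u}\right).$$

The amplitude cap is therefore met. The four tails give $\Lambda_t\le8\sqrt{2/\sigma}\,e^{-\eta L/2}$, so $\cosh\Lambda_t-1<3.1\times10^{-5}$ for all five gates.

*Remainders.* The Lindblad fidelity is at least that of the trajectory without jumps. Adding a real constant to a Hermitian jump operator leaves the master equation unchanged, so we may use $2\sqrt{\Gamma_2}\,n$ for dephasing. The no-jump evolution is then $M$ with $\Gamma=2\Gamma_1+4\Gamma_2=400$ Hz.

Equation (11) gives $1-\rho<6.3\times10^{-6}$ for $|\Delta|\le0.2$ MHz, and $\rho<1.6\times10^{-6}$ for $|\Delta|\ge8.8$ MHz. Seen from the qubit band and the stop band, respectively, these sets have harmonic measure above 0.9977. Equations (17)–(19) give

$$\|M-M_{\rm in}\|<7.2\times10^{-5},\qquad \|M-M_{\rm out}\|<4.2\times10^{-5} \tag{27}$$

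in the respective bands.

*Gate fidelity.* During the two pauses we return to the form $\sqrt{\Gamma_2}(2n_c-1)$ for the control. This multiplies $M$ by $e^{-\Gamma_2L}$ and changes the pause factor $e^{-i\zeta_cL}$ to $\kappa=e^{-i\Delta_cL-\Gamma_1L}$. Equation (27) remains valid: its proof works for any fixed $|\kappa|=1$, and the maximum principle extends it to $|\kappa|\le1$.

For the control poles, Eq. (9) has $\tau_c(0)=24/\Delta_s$. Pairing $z_j$ with $-\bar z_j$ shows that, in the qubit band,

$$\tau_c\le\tau_c(0)\frac{1+v}{(1-v)^2}<0.447\ \mu\mathrm s,\qquad v=\frac{\delta^2}{\min_j|z_j|^2}.$$

The target factors contribute at most

$$\frac{2\beta}{(\beta-\delta)^2}+\frac{2\beta}{(V_0-\delta-\beta)^2}<0.120\ \mu\mathrm s.$$

Including the pauses, each diagonal entry in Eq. (16) thus has squared modulus at least

$$1-\Gamma\,(0.567\ \mu\mathrm s)-2(\Gamma_1+\Gamma_2)L>1-3.01\times10^{-3}.$$

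By Eq. (15), the phase errors of these entries lie within $\pm4.86\times10^{-3}$ of a common value. They reduce the overlap by less than $1.2\times10^{-5}$. For every input state, we conclude that

$$F>1-3.01\times10^{-3}-2(7.2+1.2)\times10^{-5}>99.68\%. \tag{28}$$

*Off-resonant excitation.* In the stop band, the control poles are at distance at least 7.41 MHz and the target poles at least 8.23 MHz. The total $\tau$ in $M_{\rm out}$ is then below $0.046\ \mu$s. The probability that a spectator pair leaves its initial state is at most

$$\Gamma\,(0.046\ \mu\mathrm s)+2(4.2\times10^{-5})<0.02\%. \tag{29}$$

This bound includes phase errors, decay and dephasing. Table 1 compares these guarantees with the earlier simulations.

**Table 1.** Performance of the CNOT, CH, CZ, CS and CT gates. The ranges from Ref. [5] run over the five gates and refer to the worse of the two inputs tested under detuning.

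| | Ref. [5], simulated | Short sequence, proved |
|---|---|---|
| Detunings of the two ions | equal | independent |
| Dipole shift | 50 MHz | any magnitude ≥ 50 MHz |
| Inputs under detuning | two basis states | all states |
| Fidelity within ±170 kHz | 99.16–99.52%, band average | > 99.68%, worst case |
| Off-resonant excitation | 0.022–0.185% | < 0.02% |
| Frame update on the target | none | one fixed rotation |
| Duration | 2 μs | 13.8 μs |

The extra duration lies mostly in the weak tails of the control pulses, when the ions are almost entirely in their ground states. As in Ref. [5], ground-state decoherence is neglected.

## 4. CONCLUSION

We have determined the leading decay error of a frequency-selective controlled gate under strong blockade, including its constant. Neither greater power, longer pulses nor stronger interactions can lower it, and closed-form soliton sequences attain it. The lower bounds also apply to other systems described by Eq. (1), including frequency-addressed Rydberg atoms. At the parameters of Ref. [5], a low-order sequence improves both the worst-case fidelity and the worst-case off-resonant excitation, at the price of a longer, sequential gate.

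The construction assumes calibrated amplitudes and three-level ions. Equation (3) covers isolated spectators and spectator pairs, but it does not constrain a spectator strongly coupled to a driven qubit. The exact optimum at fixed Rabi frequency and finite $V$ also remains open. For Eu³⁺:Y₂SiO₅ with $\varepsilon=10^{-4}$, spontaneous emission in Eq. (21) sets a floor near $5\times10^{-5}$, well below the error bound of our amplitude-limited example.
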